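# ON THE CRITICALITY OF THE BENJAMINI–HOCHBERG PROCEDURE: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Chi (2007) showed that, under a random effects model, the number of rejections of the Benjamini–Hochberg (BH) procedure converges in distribution when the target level is below a critical value, and that the positive false discovery rate (pFDR) then stays above the FDR. We give a short, self-contained proof. The limit law follows from comparing the last crossing of a line by a Poisson process with the last crossing after one point is added at the origin. No ballot theorem, combinatorial identity or tail estimate is needed. We also correct the limit stated for the pFDR, which holds only when the critical value is the reciprocal of the density of the $p$-values at 0.

**1. Introduction.** Suppose a multiple testing procedure rejects $R$ nulls, of which $V$ are true. Its FDR is $E[V/(R\vee1)]$ and its pFDR is $E[V/R\mid R\ge1]$ [1, 11]. Chi [4] discovered that for the BH procedure these two rates can remain apart however many nulls are tested. Below a critical target level, $R$ is bounded in probability, the power vanishes, and lowering the level further does not reduce the limit of the pFDR. This is Theorem 2.1 of [4], which we regard as its main theorem.

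Several parts of that theorem have been studied separately. For uniform $p$-values, Finner and Roters [6] found the exact law of $R$ and its limit, using a closed formula for boundary probabilities of uniform order statistics. Chen, Szechtman and Seri [3] derive the same exact law from the ballot theorem of Takács [12]. Poisson limits and ballot probabilities also appear in Lim's work on weighted conformal $p$-values [8]. Roquain and Villers [9] showed that $V$ given $R$ is exactly binomial, extending Storey's result for fixed thresholds [11].

Our argument never computes the finite-sample law of $R$. It replaces the boundary formula and the ballot theorem by the ratio of two adjacent Poisson probabilities. A single pathwise limit then gives both the convergence of $R$ and the assertions on $V$. The proofs of [4] are in supplemental material that we have not seen, so our comparison is with the published arguments above.

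Section 2 states the theorem and Section 3 contains its entire proof. Section 4 gives examples, and Section 5 comments on the origin of the ideas. The Appendix, which is not used in the proof, treats the two companion theorems of [4].

We first fix the notation. Let $(p_i,\theta_i)$, $i\ge1$, be i.i.d., where $\theta_i=1$ if the $i$th null is false and $\theta_i=0$ otherwise. Let $\Pr\{\theta_i=1\}=\pi\in(0,1)$. The $p$-value $p_i$ is uniform on $[0,1]$ given $\theta_i=0$, and has distribution function $G$ given $\theta_i=1$. As in [4], the marginal distribution function
$$F(u)=(1-\pi)u+\pi G(u)$$
is assumed continuous with $F(0)=0$. It is then strictly increasing on $[0,1]$.

Let $p_{n:1}\le\dots\le p_{n:n}$ be the first $n$ $p$-values in order, and put $p_{n:0}=0$. At level $\alpha\in(0,1)$, the BH procedure rejects the nulls with the $R_n$ smallest $p$-values, where
$$R_n=\max\{0\le j\le n: p_{n:j}\le\alpha j/n\}.$$
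Let $V_n$ be the number of true nulls among them, and let
$$\mathrm{power}_n=\frac{R_n-V_n}{(\theta_1+\dots+\theta_n)\vee1}.$$

**2. Main theoretical result.** For $0<u\le1$, let
$$\beta(u)=\Pr\{\theta_1=0\mid p_1\le u\}=\frac{(1-\pi)u}{F(u)}.$$
The critical level and the associated lower bound are
$$\alpha_*=\inf_{0<u\le1}\frac{u}{F(u)},\qquad \beta_*=(1-\pi)\alpha_*=\inf_{0<u\le 1}\beta(u).$$
As in [4], the theorem presupposes that the right derivative $F'(0)$ exists. If $\alpha_*>0$, then $1-\pi\le F'(0)\le1/\alpha_*$, and $\beta$ extends continuously to 0 with value
$$\beta_0=(1-\pi)/F'(0).$$
Following [4], we write $d_{\rm TV}(\mu,\nu)=\sum_k|\mu_k-\nu_k|$.

THEOREM 2.1. *Let $0<\alpha<\alpha_*$ and $c=\alpha F'(0)\in(0,1)$. Let $\gamma_1,\gamma_2,\dots$ be i.i.d. $\mathrm{Exp}(1)$, and set $S_j=\gamma_1+\dots+\gamma_j-cj$ and $\tau=\max\{j:S_j<0\}$, with $\max\varnothing=0$. As $n\to\infty$, the following hold.*

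(1) *$R_n\xrightarrow{d}\tau$, $\mathrm{power}_n=O_p(1/n)$, and*
$$\Pr\{\tau=k\}=(1-c)\frac{(ck)^k}{k!}e^{-ck},\qquad k=0,1,\dots.\tag{2.1}$$

(2) *$\mathrm{pFDR}\to\beta_0$, and*
$$\sum_{k\ge1}d_{\rm TV}\big(\mathcal L(V_n\mid R_n=k),\mathrm{Binomial}(k,\beta_0)\big)\Pr\{R_n=k\}\to0.\tag{2.2}$$

(3) *Each limit in (2) holds with $\beta_*$ in place of $\beta_0$ if and only if $\alpha_*=1/F'(0)$.*

In [4], part (2) is stated with $\beta_*$. By part (3), that version is proved here in every case in which it is true, including all concave $F$. Section 4 shows that it can fail. The interpretation of $\beta_*$ as a lower bound is unaffected, since (3.4) below gives $\mathrm{pFDR}\ge\beta_*$ for all $n$ and $\alpha$.

**3. Proof of the theorem.** We use one standard fact about order statistics [10]. If $\Gamma_j=\gamma_1+\dots+\gamma_j$ and $\Gamma_0=0$, then the order statistics of $n$ independent uniform variables are jointly distributed as $(\Gamma_j/\Gamma_{n+1})_{1\le j\le n}$. We also use the following observation.

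LEMMA 3.1. *Let $x_0\le x_1\le\cdots$ be nonnegative integers with $x_j<j$ for all large $j$. Then $\max\{j:x_j\ge j\}=k$ if and only if $x_k=k$ and $x_j<j$ for all $j>k$.*

PROOF. If $k$ is the maximum, then $k\le x_k\le x_{k+1}<k+1$. The converse is immediate. □

3.1. *Convergence.* The variables $F(p_i)$ are independent and uniform, so $R_n$ has the same distribution as
$$\tilde R_n=\max\{0\le j\le n:\Gamma_j\le\Gamma_{n+1}F(\alpha j/n)\}.$$
Almost surely, $\Gamma_j/j\to1$ and $\Gamma_j\ne cj$ for all $j\ge1$. Fix such an outcome. Then $\tau=\max\{j\ge0:\Gamma_j\le cj\}$.

Choose $b\in(\alpha/\alpha_*,1)$, and then $J$ such that $\Gamma_j>bj$ for all $j>J$. We have $c<b$. Since $F(u)\le u/\alpha_*$, for all large $n$ we also have
$$\Gamma_{n+1}F(\alpha j/n)\le\frac{\Gamma_{n+1}}{n}\,\frac{\alpha}{\alpha_*}\,j\le bj,\qquad 0\le j\le n.$$
Hence no $j>J$ qualifies in either maximum. For each of $j=1,\dots,J$, we have $\Gamma_{n+1}F(\alpha j/n)\to cj\ne\Gamma_j$. Therefore
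$$\tilde R_n=\tau\quad\text{for all large }n,\quad\text{a.s.}\tag{3.1}$$
Thus $R_n\xrightarrow{d}\tau$. Since $R_n-V_n\le R_n=O_p(1)$ and $(\theta_1+\dots+\theta_n)/n\to\pi$ a.s., the power is $O_p(1/n)$.

3.2. *The limit law.* Let $\Pi(t)=\#\{j\ge1:\Gamma_j\le t\}$, which is a Poisson process of rate 1. For $m=0,1$, set
$$\tau_m=\max\{j\ge0:\Pi(cj)+m\ge j\}.$$
Both are finite a.s., because $\Pi(cj)/j\to c<1$. Note that $\tau_0=\tau$ a.s. and $\tau_1\ge1$.

By Lemma 3.1, $\tau_m=k$ exactly when $\Pi(ck)=k-m$ and $\Pi(ck+cj)-\Pi(ck)<j$ for all $j\ge1$. The second event is independent of the first, and its probability is $\rho:=\Pr\{\tau=0\}$ for every $k$. So
$$\Pr\{\tau_m=k\}=\rho\,\Pr\{\Pi(ck)=k-m\}.\tag{3.2}$$
For $k\ge1$, the Poisson law with mean $ck$ has $c$ times as much mass at $k$ as at $k-1$. Hence
$$\Pr\{\tau_0=k\}=c\,\Pr\{\tau_1=k\},\qquad k\ge1.\tag{3.3}$$
Summing over $k\ge1$ gives $1-\rho=c$. Now (3.2) with $m=0$ is (2.1).

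3.3. *False rejections.* Let $N_n(u)=\#\{i\le n:p_i\le u\}$, so that $R_n=\max\{j:N_n(\alpha j/n)\ge j\}$. Fix $I\subset\{1,\dots,n\}$ with $|I|=k\ge1$. By Lemma 3.1, $I$ is the set of rejected nulls exactly when both of the following hold:

- $p_i\le\alpha k/n$ for every $i\in I$;
- the remaining $p$-values all exceed $\alpha k/n$, and for each $j>k$, fewer than $j-k$ of them are at most $\alpha j/n$.

The second condition does not involve the pairs $(p_i,\theta_i)$, $i\in I$. Given both conditions, the $\theta_i$, $i\in I$, are therefore independent, and each equals 0 with probability $\beta(\alpha k/n)$. Averaging over $I$, we get, for any $\alpha\in(0,1)$,
$$\mathcal L(V_n\mid R_n=k)=\mathrm{Binomial}\big(k,\beta(\alpha k/n)\big).\tag{3.4}$$

Now let
$$\varepsilon_n=E\big[\min\{1,\,R_n|\beta(\alpha R_n/n)-\beta_0|\}\big].$$
Replacing $R_n$ by $\tilde R_n$, we see from (3.1) and bounded convergence that $\varepsilon_n\to0$. By (3.4), $\mathrm{pFDR}=E[\beta(\alpha R_n/n)\mid R_n\ge1]$. Since $\beta$ takes values in $[0,1]$ and $\Pr\{R_n\ge1\}\to c>0$,
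$$|\mathrm{pFDR}-\beta_0|\le\varepsilon_n/\Pr\{R_n\ge1\}\to0.$$
Coupling the trials one at a time gives
$$d_{\rm TV}(\mathrm{Binomial}(k,x),\mathrm{Binomial}(k,y))\le2\min\{1,k|x-y|\}.$$
So the sum in (2.2) is at most $2\varepsilon_n$, which proves part (2).

Finally, $\beta_*=\beta_0$ if and only if $\alpha_*=1/F'(0)$. If they differ, the pFDR cannot also tend to $\beta_*$. Moreover, with $\beta_*$ in place of $\beta_0$, the term $k=1$ of (2.2) tends to $2|\beta_0-\beta_*|\Pr\{\tau=1\}>0$. This proves part (3). □

**4. Examples.**

4.1. *Concave distributions.* If $F$ is concave, then $F(u)/u$ is nonincreasing and $\alpha_*=1/F'(0)$. The theorem then holds exactly as printed in [4]. This covers the $t$- and $F$-tests studied there.

4.2. *Distributions with $\beta_0>\beta_*$.* Take $\pi=1/2$ and $G(u)=u^2$. Then $u/F(u)=2/(1+u)$, so $\alpha_*=1$ and $\beta_*=1/2$, whereas $\beta_0=1$. For every $\alpha\in(0,1)$, the pFDR tends to 1 rather than $1/2$.

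The same effect is visible in simulation 1 of Table 4 in [4]. That Gaussian mixture has $G'(0)=0$, so $\beta_0=1$, while $\beta_*\approx0.865$. The pFDR reported for the BH procedure is 1.

**5. Discussion.** The exponential representation in Section 3.1 is classical. The form of $\tau$ in [4] already points to it, and we claim no novelty for its use. The decomposition at the last crossing appears for finite samples in [3, 6]. Identity (3.4) is due to Roquain and Villers [9], and we reproved it to keep the argument self-contained.

The value $\rho=1-c$ is also classical, as a consequence of the ballot theorem [12]. The saving comes from obtaining it through (3.3). Adding 1 to $\Pi$ amounts to inserting a $p$-value equal to 0, so (3.3) is a Poisson version of the leave-one-out device used to compute the FDR [2, 5]. Because $\tau_1$ is itself a random variable, its probabilities sum to 1, and no series has to be evaluated.

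## APPENDIX: THE OTHER TWO REGIMES

For completeness, we prove Theorems 2.2 and 2.3 of [4]. The proof of the former in [4] relies on Kiefer's theorem on the Bahadur representation. Bernstein's inequality turns out to be enough.

Put $T_n=\alpha R_n/n$. Lemma 3.1 gives $N_n(T_n)=R_n$. Also,
$$N_n(u)\ge nu/\alpha\quad\Longrightarrow\quad R_n\ge nu/\alpha,\tag{A.1}$$
because $k=N_n(u)$ then satisfies $N_n(\alpha k/n)\ge k$.

THEOREM A.1. *Let $\alpha_*<\alpha<1$, $u_*=\max\{u\in[0,1]:F(u)\ge u/\alpha\}$ and $p_*=F(u_*)=u_*/\alpha$. If $\Delta=1-\alpha F'(u_*)>0$, then a.s.*
$$\limsup_n\pm\frac{R_n-np_*}{\sqrt{n\log\log n}}=\frac{\sqrt{2p_*(1-p_*)}}{\Delta},\qquad \mathrm{power}_n\to G(u_*)=p_*\Big(\frac{1-\alpha}{\pi}+\alpha\Big).$$

PROOF. By the Glivenko–Cantelli theorem, a.s. every limit point of $T_n$ solves $F(u)=u/\alpha$, and so is at most $u_*$. Since $\Delta>0$, we have $F(u)>u/\alpha$ just below $u_*$. Hence (A.1) gives $T_n\to u_*$. The power is the empirical distribution function of the false-null $p$-values evaluated at $T_n$, so it tends to $G(u_*)=[p_*-(1-\pi)\alpha p_*]/\pi$.

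Fix $0<\epsilon<\Delta/2$. By Bernstein's inequality, there is $C=C(\epsilon)$ such that any binomial variable $B$ with mean $\mu$ satisfies
$$\Pr\{|B-\mu|>\epsilon\mu+C\log n\}\le2n^{-3}.$$
Apply this to the number of $p$-values between $u_*$ and $\alpha k/n$, for each $k=0,\dots,n$. By the Borel–Cantelli lemma, a.s. for large $n$,
$$\big|R_n-N_n(u_*)-n[F(T_n)-p_*]\big|\le\epsilon n|F(T_n)-p_*|+C\log n.$$
Write $D_n=R_n-np_*$. Then $n[F(T_n)-p_*]=(1-\Delta+o(1))D_n$, so eventually
$$\big|\Delta D_n-[N_n(u_*)-np_*]\big|\le2\epsilon|D_n|+C\log n.$$
Apply the law of the iterated logarithm to the Bernoulli sums $N_n(u_*)$, and let $\epsilon\downarrow0$. □

THEOREM A.2. *Suppose $F(u)<F'(0)u$ for $u>0$, and $\alpha=\alpha_*=1/F'(0)$. Suppose there is a least $\ell\ge2$ with $F^{(\ell)}(0)\ne0$. Put $\nu=(2\ell-2)/(2\ell-1)$ and $A=|F^{(\ell)}(0)|/[\ell!F'(0)^\ell]$. Then a.s.*
$$\frac{\log R_n}{\log n}\to\nu,\qquad\limsup_n\frac{R_n}{n^\nu(\log n)^{1-\nu}}\le\Big[\frac{2(1+\nu)}{A^2}\Big]^{1-\nu},\qquad\frac{V_n}{R_n}\to\beta_*.$$

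PROOF. The function $H(s)=s-F(\alpha s)$ is positive on $(0,1]$, and $H(s)\sim As^\ell$ as $s\downarrow0$. Thus $A_1s^\ell\le H(s)\le A_2s^\ell$ on $[0,1]$, for some constants $A_1,A_2>0$.

*Upper bound.* For $1\le k\le n$, Chernoff's bound gives
$$\Pr\{R_n=k\}\le\Pr\{N_n(\alpha k/n)\ge k\}\le\exp\{-n^2H(k/n)^2/(2k)\}.$$
Let $k_n=Kn^\nu(\log n)^{1-\nu}$, where $\lambda:=A^2K^{2\ell-1}/2>1+\nu$. For a sufficiently large constant $M$, the bound is at most $n^{-3}$ when $k>Mk_n$. When $k_n\le k\le Mk_n$, it is at most $n^{-\lambda+o(1)}$, uniformly in $k$. So $\sum_n\Pr\{R_n\ge k_n\}<\infty$, and the limsup bound follows.

*Lower bound.* Let $Z_n(s)=N_n(\alpha s)-nF(\alpha s)$. For large $i$, put $m=2^i$, $J=\lfloor\sqrt i\rfloor$ and $s_j=m^{\nu-1}i^{-2j}$, $0\le j\le J$. Since $ms_j^{2\ell-1}\le1$, we have $nH(s_j)\le2A_2\sqrt{ms_j}$ for $n\le2m$. For $j<J$, let $E_j$ be the event that
$$Z_n(s_j)-Z_n(s_{j+1})\ge(2A_2+1)\sqrt{ms_j}\qquad\text{for all }n\in[m,2m].$$
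The left side is a centered Bernoulli sum with variance $(1+o(1))ns_j$, and $ms_j\to\infty$, both uniformly in $j$. The central limit theorem at $n=m$, together with Kolmogorov's inequality for the next $m$ steps, gives $\Pr(E_j)\ge\eta$ for a constant $\eta>0$.

The events $E_j$ are increasing in the indicators that the $p$-values fall in the disjoint cells $(\alpha s_{j+1},\alpha s_j]$. Cell indicators of independent draws are negatively associated [7]. In particular, decreasing events depending on disjoint cells occur together with probability at most the product of their probabilities. So all the $E_j$ fail with probability at most $(1-\eta)^J$. Kolmogorov's inequality also gives
$$\sum_{j<J}\Pr\Big\{\max_{n\le2m}|Z_n(s_{j+1})|>\sqrt{ms_j}\Big\}\le2Ji^{-2}.$$
Both bounds are summable in $i$. Hence a.s., for all large $i$, some $j$ has $Z_n(s_j)\ge nH(s_j)$ for every $n\in[m,2m]$. By (A.1), these $n$ satisfy $R_n\ge ms_J=m^{\nu-o(1)}$.

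*False rejections.* By (3.4) and Hoeffding's inequality,
$$\Pr\{|V_n/R_n-\beta(T_n)|>\epsilon,\ R_n\ge n^{\nu/2}\}\le2\exp(-2\epsilon^2n^{\nu/2}),$$
which is summable in $n$. The bounds above show that a.s. $R_n\ge n^{\nu/2}$ eventually and $T_n\to0$. Therefore $V_n/R_n\to\beta_0=\beta_*$. □
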